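# Supercongruences for all cellular integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of McCarthy, Osburn and Straub that the leading coefficients of Brown's cellular integrals satisfy $A(np^r)\equiv A(np^{r-1})\pmod{p^{3r}}$. It follows from a general principle: such congruences for the coefficients of a product of Laurent polynomials can be checked two factors at a time. We also prove, for every cellular integral, a congruence modulo $p^2$ between leading coefficients at $(p-1)/2$ and a Frobenius trace. As an application we obtain a modular supercongruence of weight 8.

## 1. Introduction

Let $N\ge5$ and let $\sigma$ be a permutation of $\mathbb Z/N$. It is *convergent* if no set of $j$ elements, $2\le j\le N-2$, is consecutive in both cyclic orders $(1,\dots,N)$ and $(\sigma(1),\dots,\sigma(N))$. On the moduli space $M_{0,N}$ put
$$f_\sigma=\prod_i\frac{z_i-z_{i+1}}{z_{\sigma(i)}-z_{\sigma(i+1)}},\qquad \omega_\sigma=\frac{dz_2\cdots dz_{N-2}}{\prod_i(z_{\sigma(i)}-z_{\sigma(i+1)})},$$
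where $(z_1,z_{N-1},z_N)=(0,1,\infty)$ and factors containing $z_N$ are omitted. For convergent $\sigma$, Brown's *cellular integral* $I_\sigma(n)$ is the integral of $f_\sigma^n\omega_\sigma$ over the simplex $0<z_2<\dots<z_{N-2}<1$ [B2].

Following McCarthy, Osburn and Straub [MOS], its *leading coefficient* is the rational number $A_\sigma(n)$ such that
$$I_\sigma(n)=A_\sigma(n)I_\sigma(0)+(\text{multiple zeta values of weight}<N-3).$$
The identity is understood motivically, so that $A_\sigma(n)$ is unique if it exists. For $N=5,6$ one obtains, up to sign, the Apéry numbers for $\zeta(2)$ and $\zeta(3)$.

### Previous results

It is conjectured in [MOS] that leading coefficients always exist and satisfy two-term congruences modulo $p^{3r}$. Coster [Co] proved these congruences for $N=5,6$, which also covers products of those sequences. Related congruences are known for particular families, notably Straub's multivariate Apéry numbers [S1] and the sporadic sequences (see [OSS, Go, S2]). The last sporadic case was settled by Alinquant and Osburn [AlO].

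Congruences modulo $p^2$ between $A_\sigma(\frac{p-1}2)$ and coefficients of modular forms are known for $N=5$ [Ah] and $N=6$ [AO]. In [MOS] they are proved for powers of the $N=5$ sequence and for one permutation with $N=8$. That paper asks whether such congruences hold for all $\sigma$ and come from Galois representations. It also reports that there appears to be a case with $N=10$ and weight 8, without naming it.

To my knowledge, the conjecture and these questions have remained open.

### New results

**Theorem 1** (Conjecture 1.3 of [MOS]). *For every $N\ge5$ and every convergent $\sigma$, the leading coefficients exist and are integers. For all primes $p\ge5$ and all $n,r\ge1$,*
$$A_\sigma(np^r)\equiv A_\sigma(np^{r-1})\pmod{p^{3r}}.$$

The mechanism is much more general. Fix $p\ge5$. Call a Laurent polynomial $G$ in $x_1,\dots,x_k$ *good* if
$$[x^{p^rb}]\,G^{p^r}\equiv[x^{p^{r-1}b}]\,G^{p^{r-1}}\pmod{p^{3r}}\qquad\text{for all }b\in\mathbb Z^k,\ r\ge1.$$

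**Theorem 2.**

(a) *Let $f_1,\dots,f_s$ be integral Laurent polynomials, none divisible by $p$. If all $f_i$ and all $f_if_j$ $(i\le j)$ are good, then every product $\prod f_i^{a_i}$ is good.*

(b) *Every product of linear forms with coefficients in $\{0,1,-1\}$ is good.*

No other integer coefficient $c$ can be allowed in (b) for all $p$, since $v_p(c^{p^r}-c^{p^{r-1}})=r+O(1)$ when $p\nmid c$. By MacMahon's master theorem, (b) gives supercongruences for all Taylor coefficients of $1/\det(I-\operatorname{diag}(x)M)$, for every square $\{0,\pm1\}$-matrix $M$. Straub's four-variable Apéry numbers come from one $4\times4$ matrix. By Gorodetsky's constant term formula [Go], the sequence treated in [AlO] comes from another.

Now let $p$ be odd and let $\chi$ be the quadratic character of $\mathbb F_p$, with $\chi(0)=0$. Represent points of $\mathbb P^1$ by vectors and write $[(u,v),(u',v')]=uv'-u'v$. Define
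$$Q_\sigma(p)=\frac1{|\mathrm{PGL}_2(\mathbb F_p)|}\sum_{z\in\mathbb P^1(\mathbb F_p)^N}\chi\Big(\prod_i[z_i,z_{i+1}]\,[z_{\sigma(i)},z_{\sigma(i+1)}]\Big).$$
The brackets correspond to the edges of a 4-regular graph $\Gamma_\sigma$, the union of two oriented Hamiltonian cycles.

**Theorem 3.** *For every convergent $\sigma$ and every odd prime $p$,*
$$\tfrac12\Big(A_\sigma\big(\tfrac{p-1}2\big)+A_{\sigma^{-1}}\big(\tfrac{p-1}2\big)\Big)\equiv(-1)^{N-3}Q_\sigma(p)\pmod{p^2}.$$

Modulo $p^2$, the right side is the Frobenius trace of a virtual 2-adic Galois representation unramified outside 2. To see this, group the $z$ by which coordinates coincide. A pattern with $j\ge3$ distinct points contributes either zero or the sum of $\chi(f_\sigma)$ over $M_{0,j}(\mathbb F_p)$. This sum is the trace on the compactly supported cohomology of a Kummer sheaf. The only other contribution is $1/(p-1)\equiv-1-p$, when $\Gamma_\sigma$ is bipartite.

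Reversing either cycle multiplies $f_\sigma$ by $(-1)^N$. So if $N$ is even and $\sigma^{-1}$ equals $\sigma$ up to dihedral symmetries, the left side is just $A_\sigma(\frac{p-1}2)$. In general the average is needed. For $\sigma(i)=2i \bmod 7$ and $p=3$, the two leading coefficients are $-17$ and $-5$, while $Q_\sigma(3)=7$.

**Theorem 4.** *Let $\sigma(i)=3i\bmod 10$, and let*
$$\sum c(n)q^n=q-84q^3-82q^5-456q^7+\cdots$$
*be the newform 8.8.a.a in $S_8(\Gamma_0(8))$. Then $A_\sigma(\frac{p-1}2)\equiv c(p)\pmod{p^2}$ for every odd prime $p$.*

The operators in Sections 2 and 4 come from Dwork's theory, as used in [BV, MV]. Theorem 3 was guided by the principle that gaps in Hodge numbers produce supercongruences [RR], and by Crump's observations modulo $p$ on permanents of 4-regular graphs [Cr].

## 2. Proof of Theorem 2

Let $R$ be the $p$-adic completion of $\mathbb Z((x_1))\cdots((x_k))$. Its elements are formal series $\sum c_ux^u$, and divisibility by powers of $p$ is coefficientwise. Since $R/pR$ is a field, the $f_i$ are units of $R$. Define
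$$\varphi\Big(\sum c_ux^u\Big)=\sum c_ux^{pu},\qquad\psi\Big(\sum c_ux^u\Big)=\sum c_{pu}x^u,\qquad\theta_j=x_j\frac{\partial}{\partial x_j}.$$
Then $\psi(\varphi(g)h)=g\,\psi(h)$ and $\psi\theta_j=p\,\theta_j\psi$. Goodness extends to units $G$ of $R$, where it means
$$\Delta_e(G):=\psi^{e+1}(G^{p^{e+1}})-\psi^e(G^{p^e})\equiv0\pmod{p^{3e+3}}\qquad(e\ge0).$$

**Lemma 5.** *Let $G,H\in R$. If $\psi^jH\equiv0\pmod{p^j}$ for all $j<i$, then $\psi^i(G^{p^i}H)\equiv G\,\psi^iH\pmod{p^i}$.*

*Proof.* Put $G_j=p^{-j}\big(G^{p^j}-\varphi(G)^{p^{j-1}}\big)\in R$. Telescoping gives $G^{p^i}=\varphi^i(G)+\sum_{j=1}^ip^j\varphi^{i-j}(G_j)$. Hence
$$\psi^i(G^{p^i}H)=G\,\psi^iH+\sum_{j=1}^ip^j\psi^j(G_j\,\psi^{i-j}H),$$
and each term of the last sum is divisible by $p^i$. ∎

### Part (a)

For $a\in\mathbb Z^s$ write $G_a=\prod f_i^{a_i}$. We use the following observation, valid because $p$ is odd.

$(*)$ If the sum of a linear and a quadratic form in $a$, with coefficients in $R/p^nR$, vanishes at all $\mathbf e_i$ and all $\mathbf e_i+\mathbf e_j$ $(i\le j)$, then both forms are zero.

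The element $\ell_a=\log(G_a^p/\varphi G_a)\in pR$ is linear in $a$. For $q=p^e$ we have $G_a^{pq}=\varphi(G_a^q)\exp(q\ell_a)$. As $p\ge5$, this gives
$$\Delta_e(G_a)\equiv\psi^e\Big(G_a^q\big(q\,\psi\ell_a+\tfrac12q^2\psi(\ell_a^2)\big)\Big)\pmod{p^3q^3}.$$
Take $e=0$, divide by $G_a$ and apply $(*)$. We obtain
$$\psi\ell_a=p^3h_a,\qquad\tfrac12\psi(\ell_a^2)=p^3w_a,$$
where $h_a\in R$ is linear and $w_a\in R$ is quadratic in $a$. Put
$$E_e(a)=\psi^e\big(G_a^{p^e}(h_a+p^ew_a)\big).$$
The required congruence for $\Delta_e(G_a)$ is equivalent to $E_e(a)\equiv0\pmod{p^{2e}}$. We prove by induction on $e$ that
$$\psi^eh_a\equiv0\quad\text{and}\quad E_e(a)\equiv0\pmod{p^{2e}}\qquad\text{for all }a.\tag{1}$$
This is trivial for $e=0$. Let $e\ge1$ and assume (1) for all smaller indices.

If $u\notin p^e\mathbb Z^k$, choose a coordinate $u_j$ of least valuation. By induction, $u_j^2$ divides the coefficient of $x^u$ in $h_a$. We can therefore write
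$$h_a=\sum_j\theta_j^2g_{a,j}+\varphi^e(t_a),\qquad t_a=\psi^eh_a\in p^{2e-2}R,$$
with $g_{a,j}\in R$ linear in $a$. Define
$$H_a=w_a+\sum_jg_{a,j}\,\theta_j\Big(\frac{\theta_jG_a}{G_a}\Big).$$
This is a quadratic form in $a$.

For $F=G_a^{p^i}$ and $\theta=\theta_j$ we have
$$F\theta^2g=\theta^2(Fg)-2\theta(g\,\theta F)+g\,\theta^2F.$$
After applying $\psi^i$, the first two terms are divisible by $p^{2i}$. Also $\theta^2F\equiv p^iF\,\theta(\theta G_a/G_a)\pmod{p^{2i}}$. Hence, for $0\le i\le e$,
$$E_i(a)\equiv p^i\psi^i(G_a^{p^i}H_a)+\varphi^{e-i}(t_a)\,\psi^i(G_a^{p^i})\pmod{p^{2i}}.\tag{2}$$

For $i<e$, both $E_i(a)$ and $t_a$ vanish modulo $p^{2i}$, so $\psi^i(G_a^{p^i}H_a)\equiv0\pmod{p^i}$. Since $G_a$ is a unit, Lemma 5 gives successively $\psi^iH_a\equiv0\pmod{p^i}$ for all $i<e$.

Now take $i=e$ in (2) and apply Lemma 5 once more. The induction hypothesis gives $\psi^e(G_a^{p^e})\equiv G_a\pmod{p^3}$. Since $p^{2e-2}$ divides $t_a$, we get
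$$G_a^{-1}E_e(a)\equiv t_a+p^e\psi^eH_a\pmod{p^{2e}}.$$
The right side is a linear plus a quadratic form in $a$. The left side vanishes at $\mathbf e_i$ and $\mathbf e_i+\mathbf e_j$ by hypothesis. So $(*)$ gives both assertions of (1). ∎

### Part (b)

We use Jacobsthal's congruence (see [S2, §2]):
$$\binom{p^rn}{p^rj}\equiv\binom{p^{r-1}n}{p^{r-1}j}\pmod{p^{3r}}.$$
It implies the same congruence for the multinomial coefficients $M(b)=|b|!/\prod b_i!$, where $|b|=\sum b_i$. In particular each linear form with coefficients $0,\pm1$ is good.

It also shows that $1\pm t$, $(1\pm t)^2$ and $1-t^2$ are good. By (a), the numbers
$$\kappa(a,a',j)=[t^j](1+t)^a(1-t)^{a'}$$
satisfy $\kappa(p^rv)\equiv\kappa(p^{r-1}v)\pmod{p^{3r}}$ for all triples $v$.

By (a) again, it remains to treat a product $LL'$ of two forms. Changing signs of variables preserves goodness. So we may write $L=U+V+W$ and $L'=U-V+W'$, where $U,V,W,W'$ are sums of disjoint, possibly empty, sets of variables.

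The coefficient $[x^b](LL')^n$ vanishes unless $b\ge0$ is supported on these variables, $|b|=2n$, and $|b_W|,|b_{W'}|\le n$. These conditions are invariant under scaling $(n,b)$. When they hold, the coefficient is
$$\binom n{|b_W|}\binom n{|b_{W'}|}\,\kappa\big(n-|b_W|,\,n-|b_{W'}|,\,|b_V|\big)\,M(b_U)M(b_V)M(b_W)M(b_{W'}).$$
Every factor satisfies the required congruence. ∎

## 3. Proof of Theorem 1

Put $k=N-2$ and $d=N-3$. Send any one marked point to $\infty$. Let $x_1,\dots,x_k$ be the remaining differences $z_{\sigma(i)}-z_{\sigma(i+1)}$, and let $y_1,\dots,y_k$ be the remaining differences $z_i-z_{i+1}$. Each $y_j$ is, up to sign, a sum of distinct $x_i$, and $f_\sigma=\prod y_j/\prod x_i$.

The following identity is obtained case by case in [MOS, §3.2], where a uniform proof is anticipated.

**Proposition 6.** *For convergent $\sigma$, the leading coefficients exist, and*
$$A_\sigma(n)=[(x_1\cdots x_k)^n]\,(y_1\cdots y_k)^n,\qquad A_{\sigma^{-1}}(n)=[(y_1\cdots y_k)^n]\,(x_1\cdots x_k)^n.$$

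*Proof.* Remove from $\overline M_{0,N}$ all boundary divisors except those carrying a facet of the cell of integration. Call the result $Y$, and put $B=Y\setminus M_{0,N}$. We use the following facts from [GM], [B1] and [B2, §§3, 8].

- The forms $f_\sigma^n\omega_\sigma$ are regular on $Y$.
- $H=H^d(Y,B)$ is a mixed Tate motive over $\mathbb Z$. The motivic version of $I_\sigma(n)$ is the pairing of the class of $f_\sigma^n\omega_\sigma$ with the cell.
- Classes in $W_{2w}H$ pair with the cell to give combinations of motivic multiple zeta values of weight at most $w$.

Since $\omega_\sigma$ is logarithmic, $I_\sigma(0)$ is homogeneous of weight $d$. It is nonzero because its integrand has constant sign. This gives uniqueness of the leading coefficient.

The coordinates $(x_1:\dots:x_k)$ embed $M_{0,N}$ in the torus $\mathbb G_m^d\subset\mathbb P^{k-1}$. There $\omega_\sigma$ is, up to sign, the standard invariant form, and $f_\sigma$ is a Laurent polynomial. A nonconstant monomial times the invariant form is exact. So if $J$ is the constant term of $f_\sigma^n$, the class of $(f_\sigma^n-J)\omega_\sigma$ lies in the kernel of
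$$H^d(Y,B)\longrightarrow H^d(Y)\longrightarrow H^d(M_{0,N}).$$

The kernel of the first map is a quotient of $H^{d-1}(B)$, which has weights at most $2d-2$. The kernel of the second is a quotient of $H^d_c(B)^\vee(-d)$. As $\dim B=d-1$, the weights of $H_c^d(B)$ are at least 2, so this kernel also has weights at most $2d-2$.

The class therefore lies in $W_{2d-2}H$, which proves $A_\sigma(n)=J$. Relabelling the points by $\sigma$ exchanges the roles of the two cycles and gives the second formula. ∎

Theorem 1 follows by applying Theorem 2(b) to $G=(y_1\cdots y_k)^n$ and $b=(n,\dots,n)$. ∎

## 4. Proof of Theorem 3

Put $m=(p-1)/2$ and $k=N-2$. Rename two adjacent vertices of $\Gamma_\sigma$ as $0,\infty$ and the others as $1,\dots,k$. Set $z_0=0$.

Each of the $2k$ oriented edges $e=(i,j)$ not meeting $\infty$ gives a linear form $L_e=z_i-z_j$. Call $e$ *inner* if it also avoids $0$. There are at least $2k-3$ inner edges. Write $\mathbf z=z_1\cdots z_k$ and put
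$$F=\prod_eL_e^m,\qquad\rho=[\mathbf z^{p-1}]F.$$
Then $F$ is homogeneous of degree $k(p-1)$ and has degree at most $2(p-1)$ in each variable. Define integral polynomials
$$g(x,y)=\frac{(x-y)^p-x^p+y^p}p,\qquad h(x,y)=\frac{g(x,y)}{x-y},$$
and put $g_e=g(z_i,z_j)$, $h_e=h(z_i,z_j)$. Both vanish unless $e$ is inner.

### Step 1. Expanding the character sum

Fix $z_0=(0,1)$ and $z_\infty=(1,0)$. The sum over the remaining $k$ points is $(p-1)Q_\sigma(p)$.

Represent $\mathbb P^1(\mathbb F_p)$ by $(1,0)$ and the vectors $(t,1)$ with $t\in\mathbb Z_p$, $t^p=t$. Since $\chi(b)\equiv b^{pm}\pmod{p^2}$ for all $b\in\mathbb Z_p$, these vectors satisfy
$$\chi([z,z'])\equiv[z,z']^m\big(1+pm\,h(uv',u'v)\big)\pmod{p^2}.$$
In the chart $v=1$, the four brackets at $\infty$ have product 1. So we must sum the homogenizations of $F$ and of the $pmFh_e$.

A binary form $\sum c_ju^jv^{n-j}$, with $n$ a positive multiple of $p-1$, has sum
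$$p(c_0+c_n)+(p-1)\sum_{0<j<n,\ (p-1)\mid j}c_j$$
over our $p+1$ vectors.

For $F$, the contributing monomials have all exponents in $\{0,p-1,2p-2\}$. By homogeneity, each such monomial other than $\mathbf z^{p-1}$ has at least two exponents in $\{0,2p-2\}$. So $F$ contributes $(p-1)^k\rho$ modulo $p^2$.

The same formula shows that $Fh_e$ contributes $(-1)^kt_e$ modulo $p$, where
$$t_e=[\mathbf z^{p-1}z_i^{p-1}]Fh_e+[\mathbf z^{p-1}z_j^{p-1}]Fh_e$$
for inner $e=(i,j)$, and $t_e=0$ otherwise. Dividing by $p-1$ gives
$$(-1)^{k-1}Q_\sigma(p)\equiv\rho+p\Big(m\sum_et_e-(k-1)\rho\Big)\pmod{p^2}.\tag{3}$$

### Step 2. A rigidity statement

In Steps 2 and 3 we work over $\mathbb F_p$. Let $\mathcal C$ be the Cartier operator. It sends $\mathbf z^{p-1}z^{pu}$ to $z^u$ and kills all other monomials. It kills partial derivatives and satisfies $\mathcal C(A^pP)=A\,\mathcal C(P)$.

For $P$ homogeneous of degree $k(p-1)+p$, write
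$$\mathcal C(P)=\sum_vC_v(P)z_v,\qquad C_v(P)=[\mathbf z^{p-1}z_v^p]P,\qquad\Lambda(P)=\sum_vC_v(P).$$
The ideal $\mathfrak a=(z_2-z_1,\dots,z_k-z_1)$ has $k-1$ generators. So $\mathfrak a^{(k-1)(p-1)+1}$ lies in the ideal generated by their $p$th powers. Therefore
$$\Lambda(P)=0\qquad\text{for }P\in\mathfrak a^{(k-1)(p-1)+1}.\tag{4}$$
Counting inner edges gives $F\in\mathfrak a^{(k-2)(p-1)+m}$.

Put $\gamma_i=g(z_i,z_1)$ and $s_i=\Lambda(F\gamma_i)$. For inner $e=(i,j)$,
$$g_e-\gamma_i+\gamma_j=g(z_i-z_1,z_j-z_1)\in\mathfrak a^p.$$
Both $F$ and $z_iF/L_e$ lie in $\mathfrak a^{(k-2)(p-1)}$. Hence (4) gives
$$\Lambda(Pg_e)=\Lambda\big(P(\gamma_i-\gamma_j)\big)\qquad\text{for }P=F\text{ and }P=z_iF/L_e.\tag{5}$$

For $v\ne i,j$, the degree of $Fg_e$ in $z_v$ is at most $2p-2$, so $C_v(Fg_e)=0$. By (5), the two remaining coefficients of $\mathcal C(Fg_e)$ have sum $s_i-s_j$. Let $S$ be the linear map with $S(z_i)=s_iz_i$. We conclude that
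$$\mathcal C(Fg_e)=\mu_eL_e+S(L_e)\tag{6}$$
for some scalar $\mu_e$. For an edge joining $0$ and $i$, (6) holds with $\mu_e=-s_i$.

### Step 3. The correction terms

Let $\xi=\sum z_i\gamma_i\,\partial/\partial z_i$. For inner $e=(i,j)$, the same degree bound and (6) give
$$t_e=C_i(z_iFh_e)+C_j(z_jFh_e)=\Lambda(z_iFh_e)-C_j(Fg_e)=\Lambda(z_iFh_e)+\mu_e+s_j.$$
Since $z_i(\gamma_i-\gamma_j)=\xi(L_e)-\gamma_jL_e$, equation (5) turns this into
$$t_e=\mu_e+\Lambda\big(F\,\xi(L_e)/L_e\big).$$
This also holds for the other edges, where it reads $0=-s_i+s_i$. Summing and integrating by parts,
$$m\sum t_e=m\sum\mu_e+\Lambda(\xi F)=m\sum\mu_e-\Lambda(F\operatorname{div}\xi).$$
Here
$$\operatorname{div}\xi=\sum_i\gamma_i+\sum_{i\ge2}\big(z_i(z_i-z_1)^{p-1}-z_i^p\big).$$
By (4), $\Lambda(Fz_i(z_i-z_1)^{p-1})=0$. Also $\Lambda(Fz_i^p)=\rho$. Thus $\Lambda(F\operatorname{div}\xi)=\operatorname{tr}S-(k-1)\rho$, and (3) becomes
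$$(-1)^{k-1}Q_\sigma(p)\equiv\rho-p\Big(\tfrac12\sum_e\mu_e+\operatorname{tr}S\Big)\pmod{p^2}.\tag{7}$$

### Step 4. Changing coordinates

Let $T$ be a spanning tree of $\Gamma_\sigma-\infty$. The $L_e$, $e\in T$, form a $\mathbb Z$-basis of the linear forms. Let $\rho_T(P)$ be the coefficient of $\prod_{e\in T}L_e^{p-1}$ when $P$ is written in this basis. We claim that every integral $P$, homogeneous of degree $k(p-1)$, satisfies
$$\rho_T(P)\equiv[\mathbf z^{p-1}]P-p\sum_{e\in T}[L_e]\,\mathcal C(Pg_e)\pmod{p^2}.\tag{8}$$
It suffices to check this on monomials in the basis.

Suppose first that $P=L_f^pP'$ with $f\in T$. Then $\rho_T(P)=0$. From $L_f^p=L_f(z^p)+pg_f$ we get $[\mathbf z^{p-1}]P=p[\mathbf z^{p-1}]P'g_f$. Also $\mathcal C(Pg_e)=L_f\cdot[\mathbf z^{p-1}]P'g_e$. So the right side of (8) vanishes.

The remaining monomial is $P=\prod_{e\in T}L_e^{p-1}$. Root $T$ at $0$. Removing leaves one at a time shows $[\mathbf z^{p-1}]P=1$. The Cartier operator is invariant under unimodular linear changes of coordinates, so $[L_e]\mathcal C(Pg_e)=[L_e^p]g_e$. This is zero: when the other basis forms vanish, the endpoint of $e$ nearer the root has coordinate $0$, so $g_e=0$. This proves (8).

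By (6) and (8),
$$\rho_T(F)\equiv\rho-p\Big(\sum_{e\in T}\mu_e+\operatorname{tr}S\Big)\pmod{p^2}.$$
The two Hamiltonian cycles leave two spanning paths that partition the edges of $\Gamma_\sigma-\infty$. By Proposition 6, the corresponding values of $\rho_T(F)$ are $A_\sigma(m)$ and $A_{\sigma^{-1}}(m)$. Their average is the right side of (7). ∎

## 5. Proof of Theorem 4

The permutation $\sigma(i)=3i\bmod10$ is convergent, since no progression of difference 3 and length $2,\dots,5$ is a cyclic interval. Proposition 6 gives
$$A_\sigma(n)=[(x_1\cdots x_8)^n]\Big((x_1+\dots+x_7)(x_2+\dots+x_8)\prod_{i=1}^6(x_i+x_{i+1}+x_{i+2})\Big)^n.$$
For example, $A_\sigma(1)=105\equiv-84\pmod 9$. Since $\sigma^{-1}=-\sigma$, Theorem 3 reduces us to proving $-Q_\sigma(p)\equiv c(p)\pmod{p^2}$.

### 5.1. Reduction to $M_{0,5}$

The graph $\Gamma_\sigma$ is $K_{5,5}$ minus a perfect matching. Its product of brackets is $\prod_{i\ne j}[w_i,z_j]$, with $1\le i,j\le5$.

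For a binary quartic $g$ put $a(g)=-\sum_{w\in\mathbb P^1(\mathbb F_p)}\chi(g(w))$. Let $g_i(w)=\prod_{j\ne i}[w,z_j]$ and
$$\Sigma(p)=\sum_{z\in M_{0,5}(\mathbb F_p)}\prod_{i=1}^5a(g_i).$$
For distinct points $z,b,b'$ we have $a([w,z]^2[w,b][w,b'])=\chi([z,b][z,b'])$. The quartics $[w,z]^2[w,b]^2$, $[w,z]^3[w,b]$ and $[w,z]^4$ give $1-p$, $0$ and $-p$ respectively.

The traces $a_\lambda$ of the Legendre curves satisfy $\sum_{\lambda\ne0,1}a_\lambda^2=p^2-2p-3$ (see [MOS, §4.2]). Summing over the $w_i$ and then over coincidence patterns of the $z_j$ gives
$$-Q_\sigma(p)=\Sigma(p)+10(p^2-2p-3)-15(p-1)-\frac{p^4}{p-1}\equiv\Sigma(p)-35p-15\pmod{p^2}.\tag{9}$$

Let $X=\overline M_{0,5}$, the space of five points with no three equal. Its boundary $D$ consists of ten lines $D_{ij}=\{z_i=z_j\}$ meeting in fifteen corners. Write $D_{ij}^\circ$ for a line minus its corners.

Let $C_i$ be the curve $y^2=g_i(w)$ and put $V_i=H^1(C_i,\mathbb Q_2)$. Rescaling a vector $z_j$ twists four of the $V_i$ by the same quadratic character. So $\mathcal V=\bigotimes V_i$ descends to a lisse sheaf on $M_{0,5}$ over $\mathbb Z[1/2]$. It has rank 32, unipotent local monodromy, and an alternating pairing into $\mathbb Q_2(-5)$. The transposition $\tau=(12)$ acts on it by exchanging two factors.

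Let $IH^i=IH^i(X_{\overline{\mathbb Q}},\mathcal V)$, $0\le i\le4$, be the intersection cohomology. It is unramified outside 2, since $\mathcal V$ is tame and $D$ has relative normal crossings.

### 5.2. Vanishing

**Lemma 7.** *$IH^i=0$ for $i\neq2$.*

*Proof.* By duality it suffices to treat $i=0,1$, and we may work over $\mathbb C$. The five projective monodromy representations are Zariski dense in $\mathrm{PSL}_2$ and have different ramification divisors. By Goursat's lemma they are jointly dense, so $IH^0=H^0(M_{0,5},\mathcal V)=0$.

The space $IH^1$ is a pure Hodge structure of weight 6 and embeds in $H^1(M_{0,5},\mathcal V)$. By Hodge symmetry it suffices to prove $\mathrm{gr}_F^jH^1(M_{0,5},\mathcal V)=0$ for $j\le3$. By [Sa], $\mathrm{gr}_F^jH^*$ is the hypercohomology of
$$E^j\to E^{j-1}\otimes\Omega\to E^{j-2}\otimes\Lambda^2\Omega,\qquad\Omega=\Omega_X^1(\log D),$$
where the $E^j$ are the Hodge graded pieces of Deligne's extension of $\mathcal V$.

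Let $\pi_i:X\to\mathbb P^1$ forget $z_i$, let $F_i$ be its fibre class, and let $K$ be the canonical class. Then
$$\sum F_i=-2K,\qquad D_{ij}=-K-F_i-F_j,\qquad\Lambda^2\Omega=\mathcal O(-K).$$
The logarithmic Kodaira–Spencer map of the Legendre family is an isomorphism, and $\operatorname{Pic}X$ is torsion-free. Hence
$$E^j=\bigoplus_{|I|=j}\mathcal O\Big(K+\sum_{i\in I}F_i\Big).$$
The differentials are induced, up to nonzero constants, by the inclusions $\mathcal O(F_i)=\pi_i^*\Omega^1_{\mathbb P^1}(\log\{0,1,\infty\})\to\Omega$.

For $j=0,1,2,3$ the summands of $E^j$ have classes $K$, $K+F_i$, $-D_{il}$ and $D_{il}$. All have $H^1=0$.

Let $W_i=H^0(\mathcal O(F_i))$, a plane in the five-dimensional space $H^0(\Omega)$. Vanishing along $D_{il}$ imposes three independent conditions on $H^0(\Omega)$: one on the residue and two on the restriction. The transposition $(il)$ fixes $D_{il}$ pointwise, so
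$$H^0(\Omega(-D_{il}))=\{\alpha-(il)\alpha:\alpha\in W_i\}.$$
A basis of this plane is generically independent, because $(\pi_i,\pi_l)$ is birational. A nonzero section of $\Omega(K+F_i)=\Omega(-D_{il}-F_l)$, multiplied by $H^0(\mathcal O(F_l))$, would contradict this. Thus $H^0(\Omega(K+F_i))=0$, and hence $H^0(\Omega(K))=0$. This settles $j\le2$.

For $j=3$ we need exactness in the middle of the complex of global sections, whose terms have dimensions $10,20,10$. The first map is injective because $H^0(M_{0,5},\mathcal V)=0$.

The last term is $\bigoplus W_i$. The second map is given by wedging with $d\pi_l$ and $d\pi_i$. It sends $\alpha-(il)\alpha$ to $u\alpha+u'(il)\alpha\in W_i\oplus W_l$, with constants $u,u'\ne0$. If a functional $(\beta_i)$ annihilates the image, then $\beta_l$ is a nonzero multiple of $(il)\beta_i$ for all $i\ne l$. Going around triangles shows that the span of $\beta_i$ is stable under every transposition fixing $i$. But $S_4$ acts irreducibly on $W_i$, so $\beta_i=0$.

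The second map is therefore surjective, and the complex is exact by dimension. ∎

### 5.3. Traces

Write $\mathrm{Fr}$ for geometric Frobenius. Let $V$ denote the nearby fibre of $\mathcal V$ at a boundary point. On $D_{ij}^\circ$, the stalk of the intersection complex is the space of monodromy invariants. At a corner with monodromy logarithms $N_1,N_2$, it is the standard complex (see [CKS])
$$V\to(N_1V\oplus N_2V)(-1)\to N_1N_2V(-2).$$

If $C_i$ is singular, Frobenius has eigenvalues $\epsilon_i,\epsilon_ip$ on the nearby $V_i$. Here $\epsilon_i=\chi([z,b][z,b'])$ for $g_i=[w,z]^2[w,b][w,b']$. At every rational boundary point, the product of these signs is 1.

**On $D_{12}^\circ$**, the stalk is $V_1\otimes V_2$ tensored with the invariants of $V_3\otimes V_4\otimes V_5$. These invariants have eigenvalues $1,p,p$. So the stalk has rank 12, and the traces of $\mathrm{Fr}$ and $\tau\mathrm{Fr}$ are
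$$(1+2p)a_\lambda^2\qquad\text{and}\qquad(1+2p)(a_\lambda^2-2p).$$

**At $D_{12}\cap D_{34}$**, identify $V$ with $\mathbb Q_2[n_1,\dots,n_5]/(n_i^2)$. Frobenius acts in degree $j$ by $p^{5-j}$, and
$$N_1=n_3+n_4+n_5,\qquad N_2=n_1+n_2+n_5.$$
Starting in degree 0, each $N_i$ has ranks $1,5,8,5,1$, and $N_1N_2$ has ranks $1,5,5,1$. So the stalk has Euler characteristic 4, and $\mathrm{Fr}$ has trace $1+3p+p^2-p^3$.

The $\tau$-anti-invariant part is $(n_1-n_2)\mathbb Q_2[n_3,n_4,n_5]$. Starting in degree 1, it has dimensions $1,3,3,1$. On it $N_1$, $N_2$ and $N_1N_2$ have ranks $(1,3,1)$, $(1,2,1)$ and $(1,1)$. It therefore contributes $p+p^2-p^3$, and $\tau\mathrm{Fr}$ has trace $1+p-p^2+p^3$ on the whole stalk.

Since $M_{0,5}$ and $D_{ij}^\circ$ have Euler characteristics $2$ and $-1$, Lemma 7 gives
$$\dim IH^2=2\cdot32-10\cdot12+15\cdot4=4.$$
By the trace formula, $T(p)=\operatorname{tr}(\mathrm{Fr}\mid IH^2)$ equals
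$$\Sigma(p)+10(1+2p)(p^2-2p-3)+15(1+3p+p^2-p^3)=\Sigma(p)+5p^3-15p^2-35p-15.$$
Comparing with (9),
$$-Q_\sigma(p)\equiv T(p)\pmod{p^2}.\tag{10}$$

The set $M_{0,5}(\mathbb F_3)$ is empty. Each of the six points of $M_{0,5}(\mathbb F_5)$ is represented by an ordering of $\mathbb F_5$, and then every $a(g_i)=-2$. So $\Sigma(3)=0$ and $\Sigma(5)=-192$, giving
$$T(3)=-120,\qquad T(5)=-132.$$

We also need $T^\tau(p)=\operatorname{tr}(\tau\mathrm{Fr}\mid IH^2)$. Off $D_{12}$, the fixed points of $\tau\mathrm{Fr}$ have $z_3,z_4,z_5$ rational and $z_1,z_2$ the roots of a quadratic $q(w)=(w-t)^2-\nu$, with $\nu$ a nonsquare. Let $b_\nu(t)$ be the Frobenius trace of $y^2=wq(w)$. Direct counting gives:

| $(p,\nu)$ | $b_\nu(0),\dots,b_\nu(p-1)$ |
|---|---|
| $(3,2)$ | $0,-2,2$ |
| $(5,2)$ | $-4,2,0,0,2$ |
| $(5,3)$ | $4,0,-2,-2,0$ |

**On $D_{34}^\circ$**, take $z_3=z_4=0$ and $z_5=\infty$. The fixed points are $z_1=t+\sqrt\nu$, with $t\in\mathbb F_p$ and $\sqrt\nu$ fixed. The invariants of $V_1\otimes V_2\otimes V_5$ consist of a line with eigenvalue $\chi(q(0))^2=1$ and a plane on which the transposition has trace 0. So this stratum contributes $\Theta(p)=\sum_tb_\nu(t)^2$, as do $D_{35}^\circ$ and $D_{45}^\circ$. We have $\Theta(3)=8$ and $\Theta(5)=24$.

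**In the interior**, take $(z_3,z_4,z_5)=(0,1,\infty)$. A fixed point contributes $b_\nu(t)\,b_\nu(t-1)\,a(g_5)$ times the trace of $C_1$ over $\mathbb F_{p^2}$, where $g_5=w(w-1)q(w)$. Call the total $\Sigma^\tau(p)$.

- For $p=3$, only $t=2$ can contribute, and there $a(g_5)=0$. So $\Sigma^\tau(3)=0$.
- For $p=5$, the candidates are $(t,\nu)=(0,2),(1,2),(3,3)$, with $a(g_5)=0,0,-2$. In the last case $q=w^2-w+1$. Then $C_1$ is the twist of $y^2=w^3+1$ by $(1+z_2)/3$, a nonsquare in $\mathbb F_{25}$, so its trace is $10$. Counting both orderings of the roots, $\Sigma^\tau(5)=2\cdot10\cdot(-2)^3=-160$.

Adding all strata,
$$T^\tau(p)=\Sigma^\tau(p)-(1+2p)(p^2-2p+3)+3\Theta(p)+3(1+p-p^2+p^3).$$
Thus $T^\tau(3)=48$ and $T^\tau(5)=32$. The eigenspaces $H^\pm$ of $\tau$ on $IH^2$ have the following Frobenius traces.

| | $p=3$ | $p=5$ |
|---|---|---|
| $H^+$ | $-36$ | $-50$ |
| $H^-$ | $-84$ | $-82$ |

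Poincaré duality gives a perfect, alternating, $\tau$-invariant pairing on $IH^2$ with values in $\mathbb Q_2(-7)$. Both eigenspaces are nonzero. So each has dimension 2 and determinant $\mathbb Q_2(-7)$.

### 5.4. Modularity

We use a simple case of the Faltings–Serre–Livné method [Li].

**Lemma 8.** *Two continuous odd representations $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)\to\mathrm{GL}_2(\mathbb Q_2)$, unramified outside 2, with equal determinants and equal Frobenius traces at 3 and 5, have the same trace function.*

*Proof.* No cubic field is unramified outside 2. So the residual images in $\mathrm{GL}_2(\mathbb F_2)\cong S_3$ have order at most 2, and all traces are even.

Suppose the trace functions differ. Divide their difference by the largest possible power of 2 and reduce modulo 2, obtaining a nonzero function $\delta$. The identity
$$\operatorname{tr}(gh)+\det(h)\operatorname{tr}(gh^{-1})=\operatorname{tr}(g)\operatorname{tr}(h)$$
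gives $\delta(gh)=\delta(gh^{-1})$. Hence $\delta$ is invariant under multiplication by squares, and factors through $\mathrm{Gal}(\mathbb Q(\zeta_8)/\mathbb Q)$.

This group consists of the identity, complex conjugation, and the Frobenius elements at 3 and 5. The function $\delta$ vanishes on all four, a contradiction. ∎

Let $\sum\beta(n)q^n=\eta(2z)^4\eta(4z)^4=q-4q^3-2q^5+\cdots$ be the newform of weight 4 and level 8. Apply Lemma 8 to $H^-$ and Deligne's representation for the newform of Theorem 4. Apply it also to $H^+$ and the Tate twist by $-2$ of the representation for this weight 4 form. We obtain
$$T(p)=c(p)+p^2\beta(p)$$
for every odd prime $p$. Together with (10) and Theorem 3, this proves Theorem 4. ∎
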